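\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coc}{Coc}
\DeclareMathOperator{\id}{id}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ant}{\mathcal{S}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title[Perfect and semiperfect Hopf algebras]{Perfect and semiperfect Hopf algebras and their simple comodules}
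\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siciliano and Usefi asked for a characterisation of the Hopf algebras which are perfect or semiperfect as rings. We give one over the complex numbers. A Hopf algebra over an uncountable algebraically closed field is left or right perfect if and only if it is finite-dimensional. If in addition the characteristic is zero, a Hopf algebra is semiperfect if and only if it is semilocal, if and only if it has a nil ideal of finite codimension.

The main step needs no assumption on the size of the field: every perfect Hopf algebra, and every semilocal Hopf algebra in characteristic zero, has only finitely many simple comodules. We prove this by means of a random walk on the simple comodules. Finally, we determine the von Neumann regular Hopf algebras over an arbitrary field.
\end{abstract}
\maketitle

\section{Motivation and Historical Background}

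Perfect and semiperfect rings were introduced by Bass in \cite{Bass1960}. They are the rings over which all modules, respectively all finitely generated modules, have projective covers. They lie between the artinian and the semilocal rings,
\[
\text{artinian}\ \Longrightarrow\ \text{perfect}\ \Longrightarrow\ \text{semiperfect}\ \Longrightarrow\ \text{semilocal}.
\]
For an algebra over a field $k$ none of these conditions bounds the dimension, as the field $k(t)$ shows. For group algebras the situation is very different.

\begin{thm}\label{thm:Groups}
For a group $G$ and a field $k$ the following are equivalent,
\begin{enumerate}
\item The group $G$ is finite.
\item The algebra $kG$ is artinian \cite{Connell1963}.
\item The algebra $kG$ is left or right perfect \cite{Woods1971,Renault1971}.
\end{enumerate}
In characteristic zero they are also equivalent to,
\begin{enumerate}\setcounter{enumi}{3}
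\item The algebra $kG$ is semilocal \cite{Lawrence1976}.
\end{enumerate}
\end{thm}

Two further theorems of the same period detect locally finite groups. The algebra $kG$ is von Neumann regular if and only if $G$ is locally finite and the orders of its elements are invertible in $k$; this is due to Auslander, McLaughlin, and Villamayor. And by a theorem of Herstein, in characteristic zero $kG$ is algebraic if and only if $G$ is locally finite. Both may be found in \cite{Passman1977}.

Less is known for arbitrary Hopf algebras. The first result is due to Sweedler, and the artinian case came almost forty years later.

\begin{thm}\label{thm:KnownHopf}
For a Hopf algebra $H$ over a field the following are equivalent,
\begin{enumerate}
\item $H$ is finite-dimensional.
\item $H$ has a non-zero finite-dimensional one-sided ideal \cite{Sweedler1969}.
\item $H$ is artinian \cite{Liu2007}.
\end{enumerate}
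If $H$ is the restricted enveloping algebra of a restricted Lie algebra, they are also equivalent to,
\begin{enumerate}\setcounter{enumi}{3}
\item $H$ is left or right perfect \cite{Siciliano2017}.
\end{enumerate}
\end{thm}

In \cite{Siciliano2017} Siciliano and Usefi pose the problem of characterising perfect and semiperfect Hopf algebras in general. Towards it, they show that a semiperfect Hopf algebra has no infinite chain of semisimple Hopf subalgebras. They also show that if it is generated by group-like and primitive elements, then these elements are algebraic.

There are two obstacles to going further. A general Hopf algebra need not have any non-trivial group-like or primitive elements to work with. And it need not be faithfully flat over its Hopf subalgebras \cite{Schauenburg2000}, so there is no evident reason for the inverse of an element to lie in the Hopf subalgebra which that element generates.

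\section{Aims and Structure}

In this paper we solve the problem of Siciliano and Usefi over the complex numbers, with no assumption on the coalgebra structure or on the antipode. The answer for perfect Hopf algebras holds in every characteristic; it is part of Theorem~\ref{thm:Perfect} below.

\begin{thm}\label{thm:IntroPerfect}
For a Hopf algebra $H$ over an uncountable algebraically closed field the following are equivalent,
\begin{enumerate}
\item $H$ is finite-dimensional.
\item $H$ is left perfect.
\item $H$ is right perfect.
\end{enumerate}
\end{thm}

The analogue of Theorem~\ref{thm:Groups}(iv) is false for Hopf algebras, see Example~\ref{exa:Limits}. What takes its place is the following, which is Theorem~\ref{thm:Semiperfect}.

\begin{thm}\label{thm:IntroSemiperfect}
For a Hopf algebra $H$ over an uncountable algebraically closed field of characteristic zero the following are equivalent,
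\begin{enumerate}
\item $H$ is semiperfect.
\item $H$ is semilocal.
\item $H$ has a nil ideal of finite codimension.
\end{enumerate}
\end{thm}

It follows that a semilocal noetherian Hopf algebra over such a field is finite-dimensional. Wu and Zhang asked whether every noetherian Hopf algebra is finitely generated \cite[Question 5.1]{Wu2003}, and this was recently proved for those with no free subalgebra of rank two \cite{Huang2026}. Our result settles the semilocal case over these fields.

Both theorems rest on the fact that the ring-theoretic hypotheses restrict the \emph{coalgebra}. This is where most of the work lies, and here the field may be small.

\begin{thm}\label{thm:IntroCoradical}
A Hopf algebra $H$ over a field $k$ has a finite-dimensional coradical in each of the following cases,
\begin{enumerate}
\item There are $a,b\in H$ such that $ab\neq0$ and $ahb=\varepsilon(h)ab$ for all $h\in H$.
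\item $H$ is left or right perfect.
\item $H$ is semilocal and $k$ has characteristic zero.
\end{enumerate}
\end{thm}

A group algebra is its own coradical, so Theorem~\ref{thm:IntroCoradical} contains Theorem~\ref{thm:Groups} and extends it to all cosemisimple Hopf algebras. It also implies that the only local Hopf algebra over a field $k$ of characteristic zero is $k$.

We should say what is not proved here. Over a field which is countable or not algebraically closed, we show that a perfect Hopf algebra is finite-dimensional only when it is co-Frobenius or satisfies a polynomial identity. We do not characterise semiperfect Hopf algebras over such fields, nor in positive characteristic. And we do not know whether the nil ideal in Theorem~\ref{thm:IntroSemiperfect} is always locally nilpotent.

Section~\ref{sec:Background} fixes the notation and recalls the results that we use. In Section~\ref{sec:Walks} we study the random walk on simple comodules and prove parts (i) and (ii) of Theorem~\ref{thm:IntroCoradical}. In Section~\ref{sec:Characters} we show that an element of the Grothendieck algebra which becomes invertible in $H$ is already invertible, and we deduce part (iii). Herstein's theorem for co-Frobenius Hopf algebras comes out along the way. Section~\ref{sec:Main} contains the proofs of Theorems~\ref{thm:IntroPerfect} and \ref{thm:IntroSemiperfect}. In the last section we extend the theorem of Auslander, McLaughlin, and Villamayor to all Hopf algebras over any field.

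\section{Background and Conventions}\label{sec:Background}

Throughout, $k$ is a field and algebras are associative and unital. An algebra is \emph{affine} if it is finitely generated.

\subsection{Rings}
Our reference is \cite{Lam2001}. We write $J(A)$ for the Jacobson radical of $A$. The ring $A$ is \emph{semilocal} if $A/J(A)$ is semisimple, and \emph{semiperfect} if in addition idempotents lift modulo $J(A)$. Idempotents always lift modulo a nil ideal. The ring $A$ is \emph{left perfect} if it is semilocal and $J(A)$ is \emph{left T-nilpotent}, which means that for every sequence $a_1,a_2,\ldots$ in $J(A)$ some product $a_1a_2\cdots a_n$ is zero. By Bass's theorem \cite[Theorem P]{Bass1960}, $A$ is left perfect if and only if it satisfies the descending chain condition on principal right ideals. When we apply these words to a Hopf algebra they always refer to the underlying ring.

The next lemma collects some standard facts; the second one is Amitsur's argument from \cite{Amitsur1956}.

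\begin{lem}\label{lem:Rings}
Let $A$ be a $k$-algebra and $J=J(A)$.
\begin{enumerate}
\item If $A/J$ is semisimple of length $n$, then every family of non-zero orthogonal idempotents of $A$ has at most $n$ members. Moreover, for each $a\in A$ there are at most $n$ scalars $c\in k$ for which $c-a$ is not invertible.
\item If $A$ has countable dimension and $c-a$ is invertible for uncountably many $c\in k$, then $a$ is algebraic.
\item If $k$ is algebraically closed and $A$ is algebraic and semilocal, then $J$ is nil and $A/J$ is finite-dimensional.
\item If $A$ is affine, $J$ is left T-nilpotent, and $A/J$ is finite-dimensional, then $A$ is finite-dimensional.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The radical contains no non-zero idempotent, which gives the first claim. If $c-a$ is not invertible then neither is its image in $A/J$, so this image has a non-zero right annihilator. For distinct scalars these annihilators are independent right ideals of $A/J$.

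(ii) The elements $(c-a)^{-1}$ are linearly dependent. Clearing denominators in a dependence relation gives a non-zero polynomial which vanishes at $a$.

(iii) An algebraic element of the radical is nilpotent, and the only algebraic division algebra over $k$ is $k$.

(iv) Choose a finite-dimensional subspace $V$ which contains $1$, generates $A$, and maps onto $A/J$. Then $V^2\subseteq V+F$ for some finite-dimensional $F\subseteq J$. The space $E=VFV$ lies in $J$ and satisfies $VE\subseteq E+E^2$. Hence $V+\sum_{n\geq1}E^n$ is stable under left multiplication by $V$, and so it equals $A$. The words in a basis of $E$ whose product is non-zero form a finitely branching tree, and by T-nilpotence this tree has no infinite branch. By K\"onig's lemma it is finite, so $E^n=0$ for large $n$.
\end{proof}

For a finite-dimensional algebra $A$ let $i(A)$ be the largest size of a family of non-zero orthogonal idempotents. This number is the length of $A/J(A)$. In particular,
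\begin{equation}\label{eq:Idempotents}
i(A/\mathfrak{a})<i(A)\qquad\text{for every non-nilpotent ideal }\mathfrak{a}\text{ of }A.
\end{equation}

\subsection{Hopf Algebras}
Our reference is \cite{Montgomery1993}. A Hopf algebra $H$ has comultiplication $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$, and antipode $\ant$; we do not assume that $\ant$ is injective or surjective. For a subspace $C\subseteq H$ we put $C^+=C\cap\ker\varepsilon$. Reversing both the multiplication and the comultiplication gives a Hopf algebra with the same antipode and the same coradical, so it suffices to treat left perfect Hopf algebras.

Unless we say otherwise, comodules are finite-dimensional right comodules. We write $\Sigma$ for the set of isomorphism classes of simple comodules, $\one$ for the trivial comodule, and $[V:S]$ for the multiplicity of $S$ as a composition factor of $V$. The coradical $H_0$ is finite-dimensional if and only if $\Sigma$ is finite. For every simple comodule $S$ the evaluation $S^*\otimes S\to\one$ is a surjective morphism of comodules. Therefore,
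\begin{equation}\label{eq:Dual}
\text{for every }S\in\Sigma\text{ there is }T\in\Sigma\text{ such that }[T\otimes S:\one]\neq0.
\end{equation}

A Hopf algebra is \emph{co-Frobenius} if it admits a non-zero integral $H\to k$; every cosemisimple Hopf algebra does. Over a co-Frobenius Hopf algebra injective hulls of finite-dimensional comodules are finite-dimensional \cite{Lin1977}. Consequently, a subcoalgebra of it is finite-dimensional as soon as its coradical is.

The first part of the following lemma is due to Radford \cite{Radford1977}. We include the proof to make it clear that nothing is required of the antipode.

\begin{lem}\label{lem:Summand}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item A Hopf subalgebra $K$ containing $H_0$ is a direct summand of $H$ as a left $K$-module. Hence $aH\cap K=aK$ for all $a\in K$, and an element of $K$ which is invertible in $H$ is invertible in $K$.
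\item If $H_0$ is finite-dimensional, then every finite subset of $H$ lies in an affine Hopf subalgebra containing $H_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The quotient $M=H/K$ is a left $K$-module and a left $H$-comodule, possibly of infinite dimension, and its coaction $\lambda$ satisfies $\lambda(am)=\Delta(a)\lambda(m)$ for $a\in K$. Put $M_0=0$ and define $M_{n+1}$ by
\[
M_{n+1}/M_n=\{m\in M/M_n:\lambda(m)\in K\otimes M/M_n\}.
\]
This is a submodule and a subcomodule of $M/M_n$, and it is a left Hopf module over $K$. So it is a free $K$-module by the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Montgomery1993}. Since $H_0\subseteq K$ it contains the socle of the comodule $M/M_n$, and thus $M=\bigcup M_n$. Therefore $M$ is free and $K$ is a direct summand. The other two claims follow by applying a left $K$-linear retraction $H\to K$.

(ii) Choose a finite-dimensional subcoalgebra containing the given set, $H_0$, and $\ant(H_0)$, and let $K$ be the subalgebra that it generates. Then $K$ is a subbialgebra with coradical $H_0$, and the inclusion $H_0\to K$ is convolution invertible. By Takeuchi's lemma \cite[Lemma 5.2.10]{Montgomery1993} so is $\id_K$, and its inverse must be the restriction of $\ant$.
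\end{proof}

\begin{lem}\label{lem:Integrals}
Let $K\subseteq K'$ be finite-dimensional Hopf subalgebras of $H$, with non-zero left integrals $\Lambda\in K$ and $\Lambda'\in K'$.
\begin{enumerate}
\item Every $x\in K'$ with $K^+x=0$ lies in $\Lambda K'$.
\item If $K\neq K'$, then $\Lambda'H$ is strictly contained in $\Lambda H$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Nichols--Zoeller theorem \cite{Nichols1989} the left $K$-module $K'$ is free, and the left integrals of $K$ are the scalar multiples of $\Lambda$. This proves (i), and shows that $\Lambda'H\subseteq\Lambda H$. If $\Lambda\in\Lambda'H$, then $\Lambda$ is a non-zero left integral of $K'$. Such an integral lies in no proper subcoalgebra of $K'$ \cite[Theorem 2.1.3]{Montgomery1993}, so $K=K'$.
\end{proof}

\subsection{Markov Chains}\label{ssec:Markov}
We need three facts about a Markov chain with a countable set of states and transition matrix $P$, see \cite[Chapter XV]{Feller1968}. If a state $s$ is not positive recurrent, then $P^n(s,s)\to0$. A recurrent state can be reached from every state that can be reached from it. And an irreducible chain with a positive recurrent state has exactly one stationary probability measure, which is positive at every state.

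\section{Random Walks on Simple Comodules}\label{sec:Walks}

The field $k$ is arbitrary in this section. Probability measures take real values whatever its characteristic.

\begin{defi}
The \emph{distribution} of a non-zero comodule $V$ is the probability measure $p_V$ on $\Sigma$ given by
\[
p_V(S)=\frac{[V:S]\dim S}{\dim V}.
\]
If $S$ is simple then $p_S$ is the point mass at $S$. \emph{Convolution} is the continuous bilinear product on the real Banach space $\ell^1(\Sigma)$ determined by $p_S*p_T=p_{S\otimes T}$ for $S,T\in\Sigma$.
\end{defi}

Since the tensor product is exact, $p_V*p_W=p_{V\otimes W}$ for all non-zero $V$ and $W$. So $\ell^1(\Sigma)$ is a Banach algebra with unit $p_\one$, and the convolution of two probability measures is a probability measure. For $\Gamma\subseteq\Sigma$ we write $\Q\Gamma$ for the rational span of the $p_S$ with $S\in\Gamma$. If $G_0$ denotes the Grothendieck ring of comodules, then $[V]\mapsto(\dim V)p_V$ identifies $\Q\otimes G_0$ with $\Q\Sigma$.

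\begin{defi}
A subset $\Gamma\subseteq\Sigma$ is \emph{closed} if it contains $\one$ and all the composition factors of $S\otimes T$ for $S,T\in\Gamma$. A \emph{Haar measure} on a closed subset $\Gamma$ is a probability measure $\rho$ on $\Gamma$ such that $p_S*\rho=\rho=\rho*p_S$ for all $S\in\Gamma$.
\end{defi}

Every countable subset of $\Sigma$ lies in a countable closed one. We do not ask closed subsets to be stable under duality.

The proof of the next proposition uses that left and right multiplications commute. This is the same device which produces the regular element of a finite based ring in \cite[Section 3.3]{Etingof2015}.

\begin{prop}\label{prop:Recurrence}
Let $\Gamma$ be a countable closed subset, and let $\mu$ be a probability measure with support $\Gamma$ such that $\mu^{*n}(\one)$ does not tend to zero. Then $\Gamma$ is finite and has a Haar measure, whose values on $\Gamma$ are positive rational numbers.
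\end{prop}
\begin{proof}
Consider the Markov chain on $\Gamma$ with transition matrix $P(S,T)=(p_S*\mu)(T)$. One step of the chain sends a measure $\nu$ to $\nu*\mu$, so $P^n(\one,\one)=\mu^{*n}(\one)$ and the state $\one$ is positive recurrent. Every state can be reached from $\one$ in one step, hence the chain is irreducible. By~\ref{ssec:Markov} there is a unique probability measure $\rho$ on $\Gamma$ with $\rho*\mu=\rho$, and it is positive everywhere.

For $S\in\Gamma$ the probability measure $p_S*\rho$ is stationary as well, so it is equal to $\rho$. Therefore
\[
\rho(S)=(p_S*\rho)(S)\geq\rho(\one)\,(p_S*p_\one)(S)=\rho(\one)>0.
\]
As $\rho$ has total mass one, $\Gamma$ is finite.

The same argument for the chain $\nu\mapsto\mu*\nu$ gives a probability measure $\rho'$ with $\rho'*p_S=\rho'$ for all $S\in\Gamma$. Then $\rho'=\rho'*\rho=\rho$, so $\rho$ is a Haar measure. If $\nu$ is any real function on $\Gamma$ of total mass one with $p_S*\nu=\nu$ for all $S\in\Gamma$, then $\nu=\rho*\nu=\rho$. Thus $\rho$ is the only solution of a linear system with rational coefficients, and so its values are rational.
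\end{proof}

We now prove Theorem~\ref{thm:IntroCoradical}(i). The identity in its hypothesis forces a fixed proportion of every comodule back to one and the same simple comodule.

\begin{thm}\label{thm:Identity}
Let $H$ be a Hopf algebra containing elements $a$ and $b$ such that $ab\neq0$ and $ahb=\varepsilon(h)ab$ for all $h\in H$. Then $\Sigma$ is finite.
\end{thm}
\begin{proof}
Let $U$, $X$, and $Y$ be the right coideals of $H$ generated by $a$, $b$, and $ab$. They are finite-dimensional and non-zero. For a comodule $W$ define
\[
\Phi\colon U\otimes W\otimes X\longrightarrow W\otimes H,\qquad
u\otimes w\otimes x\longmapsto\sum w_{(0)}\otimes u\,w_{(1)}x.
\]
This is the coaction of $U\otimes W\otimes X$ followed by $\varepsilon\otimes\id\otimes\varepsilon\otimes\id$. Hence it is a morphism of comodules when $W\otimes H$ has the coaction $\id\otimes\Delta$. By hypothesis $\Phi(a\otimes w\otimes b)=w\otimes ab$, so the image of $\Phi$ contains $W\otimes Y$, which is a direct sum of $\dim W$ copies of $Y$. Fix a composition factor $S_0$ of $Y$. Then
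\[
[U\otimes W\otimes X:S_0]\geq\dim W
\]
for every $W$. Put $c=(\dim U\dim X)^{-1}$. Taking $W$ simple and then forming convex combinations, we obtain
\begin{equation}\label{eq:Return}
(p_U*\nu*p_X)(S_0)\geq c\qquad\text{for every probability measure }\nu\text{ on }\Sigma.
\end{equation}

Suppose that $\Sigma$ is infinite. By \eqref{eq:Dual} there is $T_0\in\Sigma$ with $(p_{T_0}*p_{S_0})(\one)>0$. Choose a countably infinite closed subset $\Gamma$ containing $S_0$, $T_0$, and the composition factors of $U$ and $X$. Choose also a probability measure $\mu$ with support $\Gamma$. Since $p_U$ and $p_X$ have finite support, there is $\eta>0$ with $\mu\geq\eta p_U$ and $\mu\geq\eta p_X$. Now \eqref{eq:Return} gives $\mu^{*(n+2)}(S_0)\geq\eta^2c$ for all $n\geq0$, and so
\[
\mu^{*(n+3)}(\one)\geq\mu(T_0)\,\eta^2c\,(p_{T_0}*p_{S_0})(\one).
\]
The right hand side is positive and does not depend on $n$. By Proposition~\ref{prop:Recurrence} the set $\Gamma$ is finite, a contradiction.
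\end{proof}

\begin{cor}\label{cor:PerfectCoradical}
A left or right perfect Hopf algebra has a finite-dimensional coradical.
\end{cor}
\begin{proof}
Let $H$ be left perfect with radical $J$. The counit is a one-dimensional representation, so $H/J\cong k\times A$ with $\varepsilon$ as the first projection. Since $J$ is nil we may lift $(1,0)$ to an idempotent $f\in H$, and then
\[
fhf-\varepsilon(h)f\in fJf\qquad\text{for all }h\in H.
\]
Start with $f$, and multiply on the right by elements of $fJf$ for as long as the product can be kept non-zero. By T-nilpotence this process stops, at some $a\neq0$ with $af=a$ and $a(fJf)=0$. Then $ahf=a(fhf)=\varepsilon(h)a$ for all $h$, so Theorem~\ref{thm:Identity} applies with $b=f$.
\end{proof}

We close the section with a lemma that lets us count idempotents. For a finite closed subset $\Gamma$ the space $\Q\Gamma$ is a finite-dimensional $\Q$-algebra.

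\begin{lem}\label{lem:MoreIdempotents}
Let $\Gamma\subsetneq\Gamma'$ be finite closed subsets. Suppose that for every $S\in\Gamma$ there is $T\in\Gamma'$ with $[T\otimes S:\one]\neq0$. Then $i(\Q\Gamma)<i(\Q\Gamma')$.
\end{lem}
\begin{proof}
It suffices to find an ideal $\mathfrak{a}$ of $\Q\Gamma'$ which contains a probability measure and meets $\Q\Gamma$ trivially. Indeed, such an ideal is not nilpotent and $\Q\Gamma$ embeds in $\Q\Gamma'/\mathfrak{a}$, so \eqref{eq:Idempotents} gives the result.

Let $\Omega$ be the set of those $S\in\Gamma'$ for which $[T\otimes S\otimes T':\one]=0$ for all $T,T'\in\Gamma'$. It is disjoint from $\Gamma$ by hypothesis. If $S\in\Omega$ and $R\in\Gamma'$, then all the composition factors of $R\otimes S$ and of $S\otimes R$ lie in $\Omega$, because $\Gamma'$ is closed. So if $\Omega$ is not empty we may take $\mathfrak{a}=\Q\Omega$.

Suppose that $\Omega$ is empty, and let $\mu$ be the uniform measure on $\Gamma'$. Then $(\mu*p_S*\mu)(\one)>0$ for every $S\in\Gamma'$, and
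\[
\mu^{*(n+2)}(\one)\geq\min_{S\in\Gamma'}\,(\mu*p_S*\mu)(\one)
\]
for all $n$. By Proposition~\ref{prop:Recurrence} there is a Haar measure $\rho\in\Q\Gamma'$ with support $\Gamma'$. Take $\mathfrak{a}=\Q\rho$.
\end{proof}

\section{Characters and Their Inverses}\label{sec:Characters}

If a comodule $V$ has basis $(v_i)$ and coaction $v_j\mapsto\sum_iv_i\otimes u_{ij}$, its \emph{character} is $\chi_V=\sum_iu_{ii}\in H$. Characters are additive on short exact sequences and multiplicative on tensor products. So they define a morphism of algebras $\chi\colon k\otimes G_0\to H$, whose image lies in the subalgebra of cocommutative elements
\[
\Coc(H)=\Bigl\{h\in H:\sum h_{(1)}\otimes h_{(2)}=\sum h_{(2)}\otimes h_{(1)}\Bigr\}.
\]
This subalgebra is the equaliser of two morphisms of algebras. Hence, if an element of $\Coc(H)$ is invertible in $H$, its inverse lies in $\Coc(H)$. When $H$ is not cosemisimple there may be cocommutative elements which are not combinations of characters, but these can be factored out.

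\begin{lem}\label{lem:Retraction}
If $k$ is algebraically closed, then there is a morphism of algebras $\pi\colon\Coc(H)\to k\otimes G_0$ such that $\pi\chi=\id$.
\end{lem}
\begin{proof}
Let $h\in\Coc(H)$ and let $C$ be a finite-dimensional subcoalgebra containing $h$. Then $h$ defines a trace on the algebra $C^*$. Call $h$ \emph{null} if this trace vanishes on all the idempotents of $C^*$. This does not depend on $C$, because for $C\subseteq C'$ the surjection $C'^*\to C^*$ maps the set of idempotents onto the set of idempotents. In particular the null elements form a subspace $N$. We show that $\chi$ is injective, that its image is a complement of $N$ in $\Coc(H)$, and that $N$ is an ideal. The lemma follows.

The simple $C^*$-modules are the simple $C$-comodules. For each such $S$ choose a corresponding primitive idempotent $e_S\in C^*$. As $k$ is algebraically closed, $e_S(\chi_T)$ is $1$ if $T\cong S$ and is $0$ for all other simple $C$-comodules $T$. Every idempotent of $C^*$ is a sum of conjugates of the $e_S$, so $h$ is null if and only if $e_S(h)=0$ for all $S$. Therefore $h-\sum_Se_S(h)\chi_S$ is null, and no non-trivial linear combination of simple characters is null. This proves the first two claims.

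Now let $h\in C$ be null and let $h'\in C'$ be cocommutative, where $C$ and $C'$ are finite-dimensional subcoalgebras. The multiplication $C\otimes C'\to CC'$ is a morphism of coalgebras. So each idempotent $e$ of $(CC')^*$ gives an idempotent $\tilde e$ of $C^*\otimes C'^*$ with
\[
e(hh')=\tilde e(h\otimes h').
\]
The simple modules of $C^*\otimes C'^*$ are the external tensor products of simple modules, again because $k$ is algebraically closed. Hence $\tilde e$ is a sum of conjugates of idempotents $e_S\otimes e_T$. The trace $h\otimes h'$ vanishes on all of these, so $hh'$ is null. In the same way $h'h$ is null.
\end{proof}

In the Grothendieck algebra we can use positivity. The argument below is in the spirit of the theorems of Herstein and of Lawrence and Woods on group algebras \cite{Passman1977,Lawrence1976}.

\begin{prop}\label{prop:Resolvent}
Let $k$ have characteristic zero and let $V$ be a non-zero comodule. If $c-\chi_V$ is invertible in $H$ for some integer $c>\dim V$, then only finitely many simple comodules occur as composition factors of the tensor powers of $V$.
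\end{prop}
\begin{proof}
Non-isomorphic simple comodules have coefficient coalgebras which intersect trivially, so they have no composition factor in common after an extension of the field. We may therefore assume that $k$ is algebraically closed.

The inverse of $c-\chi_V$ is cocommutative. By Lemma~\ref{lem:Retraction} there is $y\in k\otimes G_0$ with $(c-[V])y=1$. Applying a $\Q$-linear retraction $k\to\Q$ to the coefficients of $y$, we may take $y$ in $\Q\otimes G_0=\Q\Sigma$. With $d=\dim V$ the equation now reads
\[
(c\,p_\one-d\,p_V)*y=p_\one.
\]
Since $c>d$, the first factor is invertible in the Banach algebra $\ell^1(\Sigma)$, and thus
\[
y=\sum_{n\geq0}\frac{d^n}{c^{n+1}}\;p_{V^{\otimes n}}.
\]
All the terms are non-negative, so the support of $y$ contains every composition factor of every $V^{\otimes n}$. But $y$ has finite support.
\end{proof}

\begin{cor}\label{cor:Herstein}
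A co-Frobenius Hopf algebra over a field of characteristic zero is algebraic if and only if its affine subalgebras are finite-dimensional.
\end{cor}
\begin{proof}
One direction is clear. Let $H$ be algebraic, let $C$ be a finite-dimensional subcoalgebra containing $1$, and regard it as a comodule. Since $\chi_C$ is algebraic, $c-\chi_C$ is invertible for all large integers $c$. The subalgebra $B=\bigcup C^n$ is a subcoalgebra, and $C^n$ is a quotient of $C^{\otimes n}$. By Proposition~\ref{prop:Resolvent} the coradical of $B$ is finite-dimensional, and as $H$ is co-Frobenius so is $B$.
\end{proof}

Next is Theorem~\ref{thm:IntroCoradical}(iii). Note that in characteristic zero the morphism of $\Q$-algebras $\chi\colon\Q\Sigma\to H$ is injective: the characters of distinct simple comodules lie in distinct simple subcoalgebras, and $\varepsilon(\chi_S)=\dim S\neq0$.

\begin{thm}\label{thm:SemilocalCoradical}
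A semilocal Hopf algebra over a field of characteristic zero has a finite-dimensional coradical.
\end{thm}
\begin{proof}
Let $V$ be the direct sum of finitely many simple comodules. By Lemma~\ref{lem:Rings}(i) the element $c-\chi_V$ is invertible for all large integers $c$. So Proposition~\ref{prop:Resolvent} shows that every finite subset of $\Sigma$ lies in a finite closed subset.

For a finite closed subset $\Gamma$ the algebra $\Q\Gamma$ embeds in $H$, so by Lemma~\ref{lem:Rings}(i) the numbers $i(\Q\Gamma)$ are bounded. Choose $\Gamma$ for which this number is largest, and suppose that $\Gamma\neq\Sigma$. Using \eqref{eq:Dual} we find a finite closed subset $\Gamma'\supsetneq\Gamma$ as in Lemma~\ref{lem:MoreIdempotents}, and that lemma contradicts the choice of $\Gamma$. Therefore $\Sigma=\Gamma$ is finite.
\end{proof}

\begin{cor}\label{cor:Local}
Let $H$ be a semilocal Hopf algebra over a field $k$ of characteristic zero.
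\begin{enumerate}
\item If $H$ is co-Frobenius, then it is finite-dimensional.
\item If $0$ and $1$ are the only idempotents of $H$, for instance if $H$ is local or is a domain, then $H=k$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is immediate from Theorem~\ref{thm:SemilocalCoradical}. In (ii) the set $\Sigma$ is finite and $i(\Q\Sigma)=1$. So Lemma~\ref{lem:MoreIdempotents}, with $\Gamma=\{\one\}$ and $\Gamma'=\Sigma$, forces $\Sigma=\{\one\}$. In other words $H_0=k$. If $H\neq k$, then $H$ contains a non-zero primitive element $x$. In characteristic zero the Hopf subalgebra $k[x]$ is a polynomial ring, and it contains $H_0$. By Lemma~\ref{lem:Summand}(i) no element $c-x$ with $c\in k$ is invertible in $H$, which contradicts Lemma~\ref{lem:Rings}(i).
\end{proof}

\section{Perfect and Semiperfect Hopf Algebras}\label{sec:Main}

Once the coradical is finite-dimensional, Lemma~\ref{lem:Summand} reduces our questions to affine Hopf subalgebras.

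\begin{thm}\label{thm:Perfect}
A left or right perfect Hopf algebra $H$ over a field $k$ is finite-dimensional in each of the following cases,
\begin{enumerate}
\item $k$ is uncountable and algebraically closed.
\item $H$ satisfies a polynomial identity.
\item $H$ is co-Frobenius.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $H$ is left perfect. By Corollary~\ref{cor:PerfectCoradical} its coradical is finite-dimensional, which settles (iii).

Let $K$ be an affine Hopf subalgebra containing $H_0$. By Lemma~\ref{lem:Summand}(i) we have $aH\cap K=aK$ for $a\in K$. So $K$ inherits the descending chain condition on principal right ideals, that is, $K$ is left perfect. We claim that $K/J(K)$ is finite-dimensional. In case (i) the algebra $K$ is semilocal and of countable dimension, so it is algebraic by Lemma~\ref{lem:Rings}(i) and (ii), and the claim follows from Lemma~\ref{lem:Rings}(iii). In case (ii) the quotient $K/J(K)$ is a finite product of simple affine algebras which satisfy a polynomial identity, and these are finite-dimensional \cite[Theorem 13.10.3]{McConnell2001}. In both cases $K$ is finite-dimensional by Lemma~\ref{lem:Rings}(iv).

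By Lemma~\ref{lem:Summand}(ii), every finite subset of $H$ now lies in a finite-dimensional Hopf subalgebra. If $H$ were infinite-dimensional there would be a strictly increasing chain $K_1\subsetneq K_2\subsetneq\cdots$ of these. By Lemma~\ref{lem:Integrals}(ii) their left integrals would give a strictly decreasing chain
\[
\Lambda_1H\supsetneq\Lambda_2H\supsetneq\cdots
\]
of principal right ideals, which is impossible.
\end{proof}

Finite-dimensional algebras are left and right perfect, so Theorem~\ref{thm:IntroPerfect} follows.

\begin{rem}
The hypotheses (i) and (ii) were used only to show that $K/J(K)$ is finite-dimensional. Hence an infinite-dimensional perfect Hopf algebra, over any field, would have an affine Hopf subalgebra which maps onto a matrix algebra over an infinite-dimensional affine division algebra. Such division algebras have recently been constructed over a countable centre \cite{OpenAI2026}, so ring theory alone cannot finish this last step over an arbitrary field.
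\end{rem}

\begin{thm}\label{thm:Semiperfect}
For a Hopf algebra $H$ over an uncountable algebraically closed field of characteristic zero the following are equivalent,
\begin{enumerate}
\item $H$ is semiperfect.
\item $H$ is semilocal.
\item $H$ has a nil ideal of finite codimension.
\end{enumerate}
When these hold $H$ is algebraic, and it has finitely many simple modules and finitely many simple comodules, all of them finite-dimensional.
\end{thm}
\begin{proof}
Condition (i) implies (ii) by definition. Assume (ii). The coradical is finite-dimensional by Theorem~\ref{thm:SemilocalCoradical}, so by Lemma~\ref{lem:Summand}(ii) each $a\in H$ lies in an affine Hopf subalgebra $K$ containing $H_0$. For all but finitely many $c\in k$ the element $c-a$ is invertible in $H$, hence in $K$ by Lemma~\ref{lem:Summand}(i). So $a$ is algebraic by Lemma~\ref{lem:Rings}(ii). By Lemma~\ref{lem:Rings}(iii) the radical of $H$ is nil and has finite codimension. This proves (iii) and the final statement.

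Assume (iii), and let $N$ be a nil ideal of finite codimension. Then $N\subseteq J(H)$ and $J(H)/N$ is nilpotent. Thus $J(H)$ is nil and $H/J(H)$ is finite-dimensional, so $H$ is semiperfect.
\end{proof}

\begin{cor}\label{cor:Noetherian}
A semilocal Hopf algebra over an uncountable algebraically closed field of characteristic zero is left or right noetherian if and only if it is finite-dimensional.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:Semiperfect} the radical is nil. In a left or right noetherian ring a nil ideal is nilpotent, by Levitzki's theorem \cite[Theorem 10.30]{Lam2001}. So such a Hopf algebra is perfect, and Theorem~\ref{thm:Perfect} applies. The converse is clear.
\end{proof}

\begin{exa}\label{exa:Limits}
The following examples mark the limits of these results.
\begin{itemize}
\item Suppose that the characteristic is not two. Let $H$ be generated by a group-like element $g$ and elements $x_1,x_2,\ldots$ with $\Delta(x_i)=x_i\otimes1+g\otimes x_i$, subject to
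\[
g^2=1,\qquad gx_i=-x_ig,\qquad x_ix_j=-x_jx_i.
\]
The $x_i$ generate a nil ideal of codimension two, so $H$ is semiperfect and infinite-dimensional. It is not perfect, since no product $x_1x_2\cdots x_n$ vanishes.
\item In characteristic $p$ the group algebra of an infinite locally finite $p$-group is local, and it is its own coradical. So Theorem~\ref{thm:SemilocalCoradical} and Corollary~\ref{cor:Local} need characteristic zero.
\item Let $M=\{1,z,x_1,x_2,\ldots\}$ be the monoid in which the product of any two elements other than $1$ is $z$. The bialgebra $kM$ is the product of $k$ and a local algebra whose radical has square zero, so it is perfect. It has infinitely many simple comodules. So Corollary~\ref{cor:PerfectCoradical} needs the antipode, which entered its proof through \eqref{eq:Dual}.
\end{itemize}
\end{exa}

\section{Regular Hopf Algebras}\label{sec:Regular}

We end with von Neumann regular Hopf algebras, for which the field is again arbitrary. The proof adapts the usual calculation with a left integral to an element which is invariant only under a subbialgebra.

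\begin{thm}\label{thm:Regular}
For a Hopf algebra $H$ over a field $k$ the following are equivalent,
\begin{enumerate}
\item $H$ is von Neumann regular.
\item The trivial left $H$-module $k$ is flat.
\item Every finite subset of $H$ lies in a finite-dimensional semisimple Hopf subalgebra.
\end{enumerate}
\end{thm}
\begin{proof}
Semisimple algebras are regular, so (iii) implies (i). All modules over a regular ring are flat, so (i) implies (ii).

Assume (ii). Let $C$ be a finite-dimensional subcoalgebra containing $1$, and let $B$ be the subbialgebra that it generates. The finite-dimensional space $C^+$ annihilates the module $k$. By the equational criterion for flatness there is $x\in H$ with $C^+x=0$ and $\varepsilon(x)=1$. Then $bx=\varepsilon(b)x$ for all $b\in B$, and therefore
\[
\sum x_{(1)}\otimes bx_{(2)}
=\sum\bigl(\ant(b_{(1)})\otimes1\bigr)\Delta(b_{(2)}x)
=\sum\ant(b)x_{(1)}\otimes x_{(2)}.
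\]
Let $X$ be a finite-dimensional subcoalgebra containing $x$. The left hand side lies in $X\otimes H$ and the right hand side lies in $H\otimes X$, so both lie in $X\otimes X$. Applying $y\otimes z\mapsto y\,\ant(z)$ to the right hand side gives $\ant(b)\in X\ant(X)$. Hence $\ant(B)$ is a finite-dimensional subalgebra of $H$.

It follows that $\Hom(C,\ant(B))$ is a finite-dimensional subalgebra of the convolution algebra $\Hom(C,H)$. It contains the restriction of $\ant$, so it also contains the inverse of that restriction, which is the inclusion $C\to H$. Thus $B\subseteq\ant(B)$. So $B$ is finite-dimensional and equal to $\ant(B)$; that is, $B$ is a finite-dimensional Hopf subalgebra.

Since $C$ was arbitrary, there is a finite-dimensional Hopf subalgebra $B'$ containing both $B$ and $x$. If $\Lambda$ is a non-zero left integral of $B$, then $x\in\Lambda B'$ by Lemma~\ref{lem:Integrals}(i). As $\varepsilon(x)=1$ we get $\varepsilon(\Lambda)\neq0$, so $B$ is semisimple by Maschke's theorem \cite[Theorem 2.2.1]{Montgomery1993}. This proves (iii).
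\end{proof}

\begin{cor}
An affine Hopf algebra over a field is von Neumann regular if and only if it is finite-dimensional and semisimple.\qed
\end{cor}

\end{document}
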